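\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Pers}{\mathrm{Pers}_p}
\newcommand{\OT}{\mathrm{OT}_p}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvv}{\xrightarrow{v}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\announce}[2]{\medskip\noindent\textbf{#1} \emph{#2}\medskip}

\title{Convergence of Persistence Measures via\\
Explicit Partial Transport Plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

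\begin{abstract}
Divol and Lacombe proved that persistence measures converge in the optimal
partial transport metric exactly when they converge vaguely and their total
persistences converge to that of the limit. In this article, we prove this
theorem in about one page, starting from the definitions. We bound from below
what a plan saves over sending everything to the diagonal, and a single plan
built from a partition of unity is then enough. The proof requires no optimal
plan, no compactness theorem for measures, no tightness estimate and no gluing
lemma. It covers every finite exponent $p\geq1$ and every locally compact Polish
ground space. The same point of view gives a short proof that Fr\'echet means of
persistence measures form a non-empty compact convex set.
\end{abstract}

\section{Introduction}

\subsection{Framework and motivations}

In topological data analysis, the birth and death times of the features of a
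filtered space are recorded in a \emph{persistence diagram}, an integer-valued
measure on the half plane $\Omega:=\{(t_1,t_2)\in\R^2,\ t_1<t_2\}$. Two diagrams
are compared by matching their points with one another or with the diagonal
$\partial\Omega$. Averages and scaling limits of diagrams are no longer
integer-valued. Divol and Lacombe \cite{DL} therefore work in the space $\MM^p$
of \emph{persistence measures}, the Borel measures $\mu$ on $\Omega$ with finite
total persistence
\[
  \Pers(\mu):=\int_\Omega d(x,\partial\Omega)^p\dd\mu(x).
\]
Here $1\leq p<\infty$, and $d$ is the distance given by the $q$-norm, with
$1\leq q\leq\infty$. The matching distance between diagrams extends to $\MM^p$
as the distance $\OT$ of Figalli and Gigli \cite{FG}.

The central theorem of \cite{DL} describes the convergent sequences of
$(\MM^p,\OT)$. The results of that article on compact sets, Fr\'echet means,
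linear representations and laws of large numbers rest on it, and it is also
used in recent work such as \cite{HK,Peg}. Our purpose is to give it an
elementary proof.

\subsection{Outline and main contributions}

Section \ref{sec:background} fixes the definitions. Section \ref{sec:conv}
contains the whole proof of the following statement, which is
\cite[Theorem 3.4]{DL}.\footnote{We use the numbering of the updated arXiv
version of \cite{DL}. This is Theorem 3.7 in the journal version.} The symbol
$\cvv$ stands for vague convergence.

\announce{Theorem \ref{thm:conv}.}{A sequence $(\mu_n)_n$ in $\MM^p$ and a
measure $\mu\in\MM^p$ satisfy $\OT(\mu_n,\mu)\to0$ if and only if
$\mu_n\cvv\mu$ and $\Pers(\mu_n)\to\Pers(\mu)$.}

For bounded domains, the result is due to Figalli and Gigli
\cite[Proposition 2.7]{FG}. The difficult direction is the converse (``if'')
implication. Its proof in \cite{DL}, the only one we know of in this generality,
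takes optimal plans between $\mu_n$ and $\mu$, extracts a limit, and identifies
it through the stability of optimality \cite[Proposition 2.3]{FG}. It then
establishes tightness, reroutes the plans around a compact set and estimates
each piece. Compactness of plans is delicate on an unbounded domain: see the
correction by Che \cite{Che} and the stronger topology used in the updated
version of \cite{DL}.

One could instead truncate the measures, equalize their masses and appeal to
the analogous theorem for Wasserstein distances \cite[Theorem 6.9]{Vil}. Profeta
and Sturm \cite{PS} use that theorem for related statements on subprobability
measures. This route needs uniform tail estimates and the triangle inequality
for $\OT$, and it leaves the construction of a coupling to the quoted theorem.

We use none of these tools. Our model is the proof that weak convergence and
convergence of norms imply strong convergence in a Hilbert space, where one
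expands $\|u_n-u\|^2=\|u_n\|^2+\|u\|^2-2\langle u_n,u\rangle$. Similarly, if we
match part of $\mu_n$ with part of $\mu$ and send the rest to the diagonal, then
\[
  \text{cost}=\Pers(\mu_n)+\Pers(\mu)-\text{gain},
\]
where the gain involves only the matched part. We may choose this part inside
a fixed compact set, where vague convergence applies. The mass near the diagonal
or at infinity never has to be examined.

The ingredients have classical sources. Passing to a cross term is the idea
behind Scheff\'e's lemma and the Riesz argument just recalled. Optimizing a gain
over plans with dominated marginals appears in the work of Caffarelli and McCann
\cite{CM}, and such plans are used to define $\mathrm{OT}_1$ in \cite{Peg}.
Matching two measures cell by cell is standard in the study of empirical
measures \cite{Dud,FoG}, and it gives rates for $\OT$ on bounded supports in
\cite{DL2}. Our contribution is to observe that, once combined with the gain, a
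single such matching proves the converse implication.

Section \ref{sec:means}, which is not needed for Theorem \ref{thm:conv}, applies
the gain to Fr\'echet means.

\announce{Theorem \ref{thm:means}.}{Let $P$ be a Borel probability measure on
$\MM^p$ such that $\int\Pers\dd P<\infty$. Its $p$-Fr\'echet means form a
non-empty, compact and convex set.}

For $1<p,q<\infty$, this is \cite[Theorem 4.3]{DL}. It is obtained there from
Wasserstein barycenters of finite measures and a consistency argument modeled on
\cite{LGL}. Jaffe \cite{Jaf} derives existence and compactness by the direct
method in abstract metric spaces, taking as an axiom the property that
\cite[Lemma 4.3]{DL} establishes for $\MM^p$. We also use the direct method, but
need neither that lemma nor Wasserstein barycenters.

\section{Elements of partial transport}\label{sec:background}

We write $\mu(f)$ for $\int f\dd\mu$, $f\mu$ for the measure with density $f$
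with respect to $\mu$, and $T_\#\mu$ for the pushforward of $\mu$ by a map $T$.
Let $C_c(\Omega)$ be the space of continuous functions with compact support in
$\Omega$, extended by $0$ to $\Ob=\Omega\cup\partial\Omega$. By definition,
$\mu_n\cvv\mu$ means that $\mu_n(f)\to\mu(f)$ for all $f\in C_c(\Omega)$. Set
\[
  \ell(x):=d(x,\partial\Omega),\qquad w(x):=\ell(x)^p,
\]
so that $\ell$ is $1$-Lipschitz and $\Pers(\mu)=\mu(w)$. Since $w$ is continuous
and positive on $\Omega$, elements of $\MM^p$ are finite on compact sets, that
is, they are Radon measures. The orthogonal projection $s$ onto $\partial\Omega$
satisfies $d(x,s(x))=\ell(x)$ for every $q$.

\begin{definition}[\cite{FG,DL}]
For $\mu,\nu\in\MM^p$, let $\Adm(\mu,\nu)$ be the set of Borel measures on
$\Ob^2\setminus(\partial\Omega)^2$ whose two marginals, restricted to $\Omega$,
are $\mu$ and $\nu$. Then
\[
  \OT^p(\mu,\nu):=\inf_{\pi\in\Adm(\mu,\nu)}\iint d(x,y)^p\dd\pi(x,y).
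\]
\end{definition}

The marginal constraints make these plans locally finite, hence Radon, on
$\Ob^2\setminus(\partial\Omega)^2$.

\begin{definition}
A \emph{partial plan} between $\mu$ and $\nu$ is a finite measure $\gamma$ with
compact support in $\Omega^2$ whose marginals satisfy $\gamma^1\leq\mu$ and
$\gamma^2\leq\nu$. Its \emph{gain} is $\gamma(g)$, where
\[
  g(x,y):=w(x)+w(y)-d(x,y)^p.
\]
\end{definition}

Thus $g(x,y)$ is the amount saved by matching $x$ with $y$ instead of sending
both points to the diagonal.

\section{Convergence in the space of persistence measures}\label{sec:conv}

We first record that any partial plan gives an upper bound on the distance.

\begin{lemma}\label{lem:gain}
If $\gamma$ is a partial plan between $\mu,\nu\in\MM^p$, then
\[
  \OT^p(\mu,\nu)\leq\Pers(\mu)+\Pers(\nu)-\gamma(g).
\]
\end{lemma}

\begin{proof}
The measure $\gamma+(\id,s)_\#(\mu-\gamma^1)+(s,\id)_\#(\nu-\gamma^2)$ belongs
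to $\Adm(\mu,\nu)$. Its cost is
$\gamma(d^p)+(\mu-\gamma^1)(w)+(\nu-\gamma^2)(w)$, which is the right-hand side.
\end{proof}

\begin{theorem}\label{thm:conv}
A sequence $(\mu_n)_n$ in $\MM^p$ and a measure $\mu\in\MM^p$ satisfy
$\OT(\mu_n,\mu)\to0$ if and only if $\mu_n\cvv\mu$ and
$\Pers(\mu_n)\to\Pers(\mu)$.
\end{theorem}

\begin{proof}[Proof of the converse implication]
Fix a compact set $K\subset\Omega$ and $0<t<2$. For $z\in\Omega$ we have
$g(z,z)=2w(z)>tw(z)$. By continuity, $K$ is therefore covered by finitely many
open sets $U_i\subset\Omega$, each with a constant $c_i$ such that
\[
  g\geq c_i\ \text{ on }U_i\times U_i
  \qquad\text{and}\qquad c_i\geq tw\ \text{ on }U_i.
\]
Take a partition of unity, that is, non-negative functions
$\varphi_i\in C_c(U_i)$ with $\ones_K\leq\sum_i\varphi_i\leq1$. Summing from now
on over the indices with $\mu(\varphi_i)>0$, define
\begin{equation}\label{eq:plan}
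  \gamma_n:=\sum_i
  \frac{(\varphi_i\mu_n)\otimes(\varphi_i\mu)}
       {\max\{\mu_n(\varphi_i),\mu(\varphi_i)\}}.
\end{equation}
The marginals of the $i$-th term are at most $\varphi_i\mu_n$ and
$\varphi_i\mu$, so $\gamma_n$ is a partial plan between $\mu_n$ and $\mu$. That
term is supported in $U_i\times U_i$ and has mass
$\min\{\mu_n(\varphi_i),\mu(\varphi_i)\}$. Hence, by vague convergence,
\begin{equation}\label{eq:lower}
  \gamma_n(g)\geq\sum_ic_i\min\{\mu_n(\varphi_i),\mu(\varphi_i)\}
  \xrightarrow[n\to\infty]{}\sum_ic_i\,\mu(\varphi_i)\geq t\int_Kw\dd\mu.
\end{equation}
As $\Pers(\mu_n)\to\Pers(\mu)$, Lemma \ref{lem:gain} gives
\[
  \limsup_n\OT^p(\mu_n,\mu)\leq2\int_\Omega w\dd\mu-t\int_Kw\dd\mu.
\]
The right-hand side tends to $0$ as $K\uparrow\Omega$ and $t\uparrow2$.
\end{proof}

\begin{proof}[Proof of the direct implication]
Let $h$ be either $\ell$ or a non-negative element of $C_c(\Omega)$. For every
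$\eps>0$, there is a constant $C$ such that
\begin{equation}\label{eq:modulus}
  |h(x)-h(y)|\leq\eps\,\ell(y)+C\,d(x,y)\qquad\text{for all }x,y\in\Ob.
\end{equation}
For $h=\ell$, take $C=1$. Otherwise, choose $r>0$ with $\ell\geq2r$ on the
support of $h$, then $\eta\in(0,r]$ such that $|h(x)-h(y)|\leq\eps r$ whenever
$d(x,y)\leq\eta$. For such a pair, either $h(x)=h(y)=0$ or $\ell(y)\geq r$, so
the first term suffices. For all other pairs, the second term suffices with
$C=\|h\|_\infty/\eta$.

Take norms in $L^p(\pi)$ in \eqref{eq:modulus}, then the infimum over
$\pi\in\Adm(\mu_n,\mu)$. Since $h$ and $\ell$ vanish on $\partial\Omega$,
Minkowski's inequality yields
\[
  \big|\mu_n(h^p)^{1/p}-\mu(h^p)^{1/p}\big|
  \leq\eps\,\Pers(\mu)^{1/p}+C\,\OT(\mu_n,\mu).
\]
Letting $n\to\infty$ and then $\eps\to0$, we obtain $\mu_n(h^p)\to\mu(h^p)$. The
choice $h=\ell$ gives $\Pers(\mu_n)\to\Pers(\mu)$. The choice $h=f^{1/p}$, for
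$f\in C_c(\Omega)$ non-negative, gives vague convergence.
\end{proof}

\begin{remark}
The proof also covers the general setting of \cite[Remark 3.1]{DL}. Replace
$\Ob$ by a locally compact Polish metric space, $\partial\Omega$ by a non-empty
closed subset, and $\Omega$ by its complement, which is locally compact and
$\sigma$-compact. Only the map $s$ in Lemma \ref{lem:gain} has to be changed.
Given $\eta>0$ and a dense sequence $(b_j)_j$ in $\partial\Omega$, let $s(x)$ be
the first $b_j$ with $d(x,b_j)^p<(1+\eta)w(x)$. This map is Borel on $\Omega$,
and the cost increases by at most $\eta(\Pers(\mu)+\Pers(\nu))$. Letting
$\eta\to0$ recovers the lemma.
\end{remark}

\section{$p$-Fr\'echet means via the gain}\label{sec:means}

In this section, we return to the half plane. We show that the best possible
gain is upper semi-continuous under vague convergence, and deduce from this the
existence and the compactness of Fr\'echet means in a single step. We use the
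standard facts collected in Appendix \ref{app}.

\subsection{Semi-continuity of the gain}

Let $G(\mu,\nu)$ be the supremum of the gains of the partial plans between $\mu$
and $\nu$. Then
\begin{equation}\label{eq:identity}
  \OT^p(\mu,\nu)=\Pers(\mu)+\Pers(\nu)-G(\mu,\nu).
\end{equation}
One inequality is Lemma \ref{lem:gain}. For the other, let
$\pi\in\Adm(\mu,\nu)$ have finite cost. Then $g$ is $\pi$-integrable, and the
cost is $\Pers(\mu)+\Pers(\nu)-\pi(g)$. As $g\leq0$ outside $\Omega^2$, we have
$\pi(g)\leq\lim_{K\uparrow\Omega}\iint_{K^2}g\dd\pi\leq G(\mu,\nu)$, where $K$
runs through a compact exhaustion.

Next, for $\eps>0$ and $C_\eps:=1+p(p/\eps)^{p-1}$, we have
\begin{equation}\label{eq:young}
  g(x,y)\leq\eps\,w(x)+C_\eps\,w(y)\qquad\text{for all }x,y\in\Omega.
\end{equation}
Indeed, by convexity,
\[
  w(x)-d(x,y)^p\leq p\,\ell(x)^{p-1}\big(\ell(x)-d(x,y)\big)
  \leq p\,\ell(x)^{p-1}\ell(y).
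\]
This is at most $\eps w(x)$ if $p\ell(y)\leq\eps\ell(x)$, and at most
$(C_\eps-1)w(y)$ otherwise. In particular,
\begin{equation}\label{eq:bound}
  0\leq G(\mu,\nu)\leq\tfrac12\Pers(\mu)+C_{1/2}\,\Pers(\nu).
\end{equation}

\begin{lemma}\label{lem:usc}
Let $\mu_n,\mu,\nu\in\MM^p$, with $\mu_n\cvv\mu$ and
$M:=\sup_n\Pers(\mu_n)<\infty$. Then $\limsup_nG(\mu_n,\nu)\leq G(\mu,\nu)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, choose partial plans $\gamma_n$ between $\mu_n$ and
$\nu$ whose gains converge to the $\limsup$. Since $\gamma_n^2\leq\nu$,
Proposition \ref{prop:vague}(i) lets us assume that $\gamma_n\cvv\gamma$ on
$\Omega^2$. For $\varphi,\psi\in C_c(\Omega)$ with $\varphi\geq0$ and
$0\leq\psi\leq1$, the inequality
$\gamma_n(\varphi\otimes\psi)\leq\mu_n(\varphi)$ passes to the limit. Letting
$\psi\uparrow1$ shows that $\gamma^1\leq\mu$. Likewise, $\gamma^2\leq\nu$.

Fix $\eps>0$ and a compact set $K\subset\Omega$ with
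$C_\eps\int_{\Omega\setminus K}w\dd\nu\leq\eps$. Consider the closed subset of
$\Omega^2$
\[
  S:=\{(x,y)\in\Omega\times K,\ g(x,y)\geq2\eps(w(x)+w(y))\}.
\]
On $S$, inequality \eqref{eq:young} and the symmetry of $g$ give
$\eps/C_\eps\leq w(x)/w(y)\leq C_\eps/\eps$, while $g\geq0$ gives
$d(x,y)^p\leq w(x)+w(y)$. Thus $x$ stays bounded and away from the diagonal, and
$S$ is compact. Using \eqref{eq:young} when $y\notin K$, we have on all of
$\Omega^2$
\[
  g(x,y)\leq(g\ones_S)(x,y)+2\eps(w(x)+w(y))
  +C_\eps\,w(y)\ones_{\Omega\setminus K}(y).
\]
Integrate against $\gamma_n$ and apply Proposition \ref{prop:vague}(iii) to
$g\ones_S$. We get
\[
  \lim_n\gamma_n(g)\leq\gamma(g\ones_S)+2\eps(M+\Pers(\nu))+\eps.
\]
The restriction of $\gamma$ to $S$ is a partial plan between $\mu$ and $\nu$, so
$\gamma(g\ones_S)\leq G(\mu,\nu)$. It remains to let $\eps\to0$.
\end{proof}

\begin{remark}
Take $\nu=\mu$ in Lemma \ref{lem:usc}. Together with \eqref{eq:lower}, it shows
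that $G(\mu_n,\mu)\to G(\mu,\mu)=2\Pers(\mu)$. Hence, whenever $\mu_n\cvv\mu$
with bounded total persistences,
\[
  \OT^p(\mu_n,\mu)=\Pers(\mu_n)-\Pers(\mu)+o(1).
\]
This is an analogue of the Brezis--Lieb identity \cite{BL}: asymptotically, the
transport cost is exactly the persistence lost in the vague limit.
\end{remark}

\subsection{Existence and compactness of $p$-Fr\'echet means}

Let $P$ be a Borel probability measure on the metric space $(\MM^p,\OT)$. Its
\emph{$p$-Fr\'echet means} are the minimizers over $\MM^p$ of
\[
  \EE(\mu):=\int\OT^p(\mu,\nu)\dd P(\nu).
\]
The fact that $\OT$ is a metric \cite{FG,DL,Che} is used only to make sense of
this problem. In particular, it makes the integrand continuous in $\nu$.

\begin{theorem}\label{thm:means}
If $m:=\int\Pers\dd P<\infty$, then the $p$-Fr\'echet means of $P$ form a
non-empty, compact and convex set.
\end{theorem}

\begin{proof}
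By \eqref{eq:identity} and \eqref{eq:bound}, $\EE$ is finite and
\[
  \EE(\mu)=\Pers(\mu)+m-\int G(\mu,\nu)\dd P(\nu)
  \geq\tfrac12\Pers(\mu)-C_{1/2}\,m.
\]
Any minimizing sequence $(\mu_n)_n$ therefore has bounded total persistences. By
Proposition \ref{prop:vague}(i) and (ii), along a subsequence we have
$\mu_n\cvv\mu$ and $\Pers(\mu_n)\to L$, with $\Pers(\mu)\leq L<\infty$. Lemma
\ref{lem:usc} and Fatou's lemma, with the domination \eqref{eq:bound}, give
\[
  \inf\EE\geq L+m-\int G(\mu,\nu)\dd P(\nu)=\EE(\mu)+\big(L-\Pers(\mu)\big).
\]
Hence $\mu$ is a minimizer and $L=\Pers(\mu)$, so that $\OT(\mu_n,\mu)\to0$ by
Theorem \ref{thm:conv}. Thus every minimizing sequence has a subsequence
converging to a minimizer, which proves both existence and compactness. Finally,
taking convex combinations of admissible plans shows that $\OT^p(\cdot,\nu)$ is
convex. So are $\EE$ and its set of minimizers.
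\end{proof}

\section{Conclusion}

Writing the transport cost as two total persistences minus a gain separates the
two hypotheses of the convergence theorem. One controls the persistences, and
the other controls the gain of the explicit plan \eqref{eq:plan}. An upper bound
on the gain then yields Fr\'echet means. Our plans split mass freely, so the
method does not address whether a Fr\'echet mean of diagrams can be chosen to be
a diagram, a separate question considered in \cite[Section 4.3]{DL}.

\appendix
\section{Elements of vague convergence}\label{app}

The following facts are used only in Section \ref{sec:means}.

\begin{proposition}\label{prop:vague}
Let $(\lambda_n)_n$ be Radon measures on a locally compact Polish space.
\begin{enumerate}
\item[(i)] If $\sup_n\lambda_n(K)<\infty$ for each compact set $K$, then a
subsequence converges vaguely to a Radon measure.
\item[(ii)] If $\lambda_n\cvv\lambda$ and $f\geq0$ is continuous, then
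$\lambda(f)\leq\liminf_n\lambda_n(f)$.
\item[(iii)] If $\lambda_n\cvv\lambda$ and $f\geq0$ is bounded, upper
semi-continuous and compactly supported, then
$\limsup_n\lambda_n(f)\leq\lambda(f)$.
\end{enumerate}
\end{proposition}

Point (i) is the usual selection theorem \cite[Section 15.7]{Kal}. Points (ii)
and (iii) hold because $f$ is, respectively, an increasing or a decreasing limit
of continuous functions with compact support.

\end{document}
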